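\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\clN}{\mathcal{N}}
\newcommand{\clM}{\mathcal{M}}
\newcommand{\tlE}{\tilde{\mathcal{E}}}

\title{A short proof of the KPZ limit for singularly interacting Brownian particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

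\begin{document}
\maketitle

\begin{abstract}
Banerjee, Budhiraja and Rudzis recently considered a bi-infinite system of Brownian particles with weakly asymmetric collisions, started from i.i.d.\ exponential gaps. They proved that the Hopf--Cole transform of its counting function converges to the multiplicative stochastic heat equation. We give a short, self-contained proof of their theorem. Because the counting function is monotone, the Hopf--Cole field lies between two of its own one-sided averages, up to factors that tend to one. The estimate that gives tightness of these averages therefore also gives uniform approximation of the unmollified field. The proof needs no stationarity, no oscillation estimates for the counting function, and no random matrix bounds. It applies equally to general near-equilibrium initial data.
\end{abstract}

\section{Introduction}

The Kardar--Parisi--Zhang (KPZ) equation \cite{KPZ},
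\[
\partial_t h=\tfrac12\partial_x^2h+\tfrac12(\partial_xh)^2-\sigma\dot W,
\]
is expected to describe the fluctuations of a wide range of weakly asymmetric systems in one dimension. Here $\dot W$ is space-time white noise and $\sigma>0$. Its Hopf--Cole solution is $h=\log u$, where $u$ solves the stochastic heat equation (SHE)
\begin{equation}\label{eq:she}
\partial_tu=\tfrac12\partial_x^2u-\sigma u\dot W .
\end{equation}
For some particle systems an exponential of the height function already satisfies a linear equation, and one can pass to the limit at the level of \eqref{eq:she}.

This article concerns one such system. Ordered particles $\cdots\le X_{-1}\le X_0\le X_1\le\cdots$ move according to
\begin{equation}\label{eq:sde}
dX_i=dB_i+p\,dL_{i-1}-q\,dL_i,\qquad i\in\ZZ,
\end{equation}
where $p+q=1$, the $B_i$ are independent Brownian motions, and $L_i$ is the collision local time of particles $i$ and $i+1$. For $\eps\in(0,1]$ put
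\[
a=\sigma\eps^{1/4},\qquad A=\sigma\eps^{-1/4},\qquad \ell=\eps^{1/2},
\qquad\text{so that}\quad aA=\sigma^2,\quad A\ell=a .
\]
Take a solution $\tilde X^\eps$ of \eqref{eq:sde} with $q/p=e^a$, and rescale it to $X_i^\eps(t)=\ell\,\tilde X^\eps_i(t/\eps)$. The counting function and its Hopf--Cole transform are
\begin{equation}\label{eq:G}
N^\eps_t(x)=\sup\{i:X_i^\eps(t)\le x\},\qquad
G^\eps_t(x)=\exp\big\{aN_t^\eps(x-At)-Ax+\tfrac12A^2t\big\}.
\end{equation}
Banerjee, Budhiraja and Rudzis \cite{BBR} showed that, for i.i.d.\ $\mathrm{Exp}(1)$ initial gaps, a Gaussian mollification of $G^\eps$ converges in law to the solution of \eqref{eq:she} with exponential Brownian initial data. They also showed that the mollification error vanishes locally uniformly in every $L^r$. Our goal is a simpler proof of this result, which is restated as Theorem~\ref{thm:main}. The same argument covers general near-equilibrium initial data (Theorem~\ref{thm:general}). Convergence beyond exponential gaps was left open in \cite[Remarks 2.6 and 7.21]{BBR}.

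\subsection{Background and relation to earlier work}

Finite systems of the form \eqref{eq:sde} were studied in \cite{KPS}, and the totally asymmetric infinite system in \cite{WFS}. Well-posedness under partial asymmetry was established in \cite{BBR1} for one-sided systems and in \cite{BBR} for two-sided ones. Sasamoto and Spohn \cite{SS} found a self-duality for the model. Its one-particle case says that the mean of a suitable exponential of the counting function solves the heat equation. For Brownian particles with smooth interactions, a KPZ limit was obtained through energy solutions in \cite{DGP}.

The microscopic Hopf--Cole transform is due to G\"artner \cite{Ga}. The scheme of moment bounds, H\"older estimates and a martingale problem, followed both in \cite{BBR} and here, is that of Bertini and Giacomin \cite{BG}. We also keep two computations from \cite[Lemmas 7.2, 7.3 and 7.19]{BBR}: the cancellation of local times in geometrically weighted sums, and the summation by parts that turns the quadratic variation into an integral of $(G^\eps)^2$. Both are derived again in Proposition~\ref{prop:mart}.

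The proof in \cite{BBR}, which is the only earlier one we know of, differs from ours mainly in two places.

The first is the comparison of $G^\eps$ with its mollification. In \cite[Sections 6 and 7.4]{BBR} this rests on tail bounds for the oscillation of $N^\eps$ over small space-time boxes. Those bounds use stationarity of the gaps, control of a tagged particle, auxiliary systems of particle clusters, and last-passage percolation estimates. We replace all of this by the deterministic inequality \eqref{eq:squeeze0} below. A one-sided inequality of this type, with a constant factor, is used for moment bounds in the proof of \cite[Lemma 7.8]{BBR}. What matters here is to have both sides, with factors tending to one. Deducing uniform approximation from monotonicity is an old device, familiar from the Glivenko--Cantelli theorem.

The second is the a priori control of the infinite system. In \cite[Section 5]{BBR}, exponential bounds on positions and local times come from comparison with the totally asymmetric system and from random matrix estimates. We need only a qualitative growth bound and the maximal inequality for nonnegative local martingales.

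No result of \cite{BBR} or \cite{BBR1} is used in our proofs. Apart from standard stochastic calculus and Kolmogorov's criterion, the only input is the well-posedness and martingale characterization of the limit equation \eqref{eq:she} from \cite{BG}, which \cite{BBR} uses as well.

\subsection{Proof of the SHE limit: main steps}

The argument rests on two properties of $G=G^\eps$. First, without any mollification, $G$ solves the heat equation up to a martingale whose bracket is an explicit integral of $G^2$ (Section~\ref{ssec:mart}). Second, $x\mapsto e^{Ax}G_t(x)$ is nondecreasing. Hence, if $U_t(x)$ is an average of $G_t$ over $[x,x+\ell]$, then
\begin{equation}\label{eq:squeeze0}
e^{-a}\,U_t(x-\ell)\le G_t(x)\le e^{a}\,U_t(x)\qquad\text{for all }t,x .
\end{equation}
The first property bounds the moments of $U$ by those of $G$, and the upper bound in \eqref{eq:squeeze0} closes the estimate (Section~\ref{ssec:mom}). The same computation bounds a H\"older norm of $U$, which gives tightness (Section~\ref{ssec:tight}). Since $a,\ell\to0$, the two sides of \eqref{eq:squeeze0} are then uniformly close. So $G$ and its Gaussian mollifications are all uniformly close to $U$ (Section~\ref{ssec:close}). The limit is read off from the bracket (Section~\ref{ssec:conv}).

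\subsection{Notation}

We write $\|\cdot\|_r$ for the norm of $L^r(\PP)$, $[M]$ for quadratic variation, and $\langle f,g\rangle=\int_\RR fg$. The time variable of a field is a subscript, and primes denote spatial derivatives. Let $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$ and $P_tf=p_t*f$, with $P_0f=f$. Spaces of continuous functions carry the topology of locally uniform convergence, so that $C([0,\infty);C(\RR))=C([0,\infty)\times\RR)$. In \eqref{eq:G} we use the conventions $\sup\emptyset=-\infty$ and $e^{-\infty}=0$.

\section{Model and Main Results}

Let $0<p<q$ with $p+q=1$. Let $B_i$, $i\in\ZZ$, be independent standard Brownian motions with respect to a filtration $(\mathcal F_t)$, which we may take to satisfy the usual conditions.

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:sde} is a family of continuous adapted real processes $(X_i,L_i)_{i\in\ZZ}$ that satisfies \eqref{eq:sde} and, almost surely, has the following properties. For each $i$ we have $X_i\le X_{i+1}$, the process $L_i$ is nondecreasing with $L_i(0)=0$, and $dL_i$ is carried by $\{t:X_i(t)=X_{i+1}(t)\}$. Moreover,
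\begin{equation}\label{eq:loc}
\lim_{i\to-\infty}(q/p)^iL_i(T)=0\qquad\text{for every }T<\infty .
\end{equation}
\end{definition}

This is \cite[Definition 2.1]{BBR} together with the local time condition that singles out the process studied there. Our results hold for every solution, so existence and uniqueness \cite[Theorems 2.2 and 2.3]{BBR} play no part in the proofs. The definition is invariant under diffusive scaling. In particular, $X^\eps$ is itself a solution with $q/p=e^a$.

Let $u_0$ be a strictly positive continuous random function, independent of $W$, such that each moment of $u_0(x)$ grows at most exponentially in $|x|$. By \cite[Theorem 3.1]{BG}, equation \eqref{eq:she} has a unique continuous adapted mild solution with initial data $u_0$, that is,
\[
u_t(x)=P_tu_0(x)-\sigma\int_0^t\!\!\int_\RR p_{t-s}(x-y)\,u_s(y)\,W(ds\,dy).
\]

\begin{theorem}[{\cite[Theorem 2.5]{BBR}}]\label{thm:main}
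Suppose that $\tilde X^\eps_0(0)=0$ and that the gaps $\tilde X^\eps_{i+1}(0)-\tilde X^\eps_i(0)$, $i\in\ZZ$, are i.i.d.\ $\mathrm{Exp}(1)$. Let $u$ solve \eqref{eq:she} with $u_0=e^{\sigma B}$, where $B$ is a two-sided Brownian motion independent of $W$. Fix $\theta\in(0,1)$ and put $\tlE^\eps_\theta(t,x)=P_{\eps^{1/(2\theta)}}G^\eps_t(x)$. Then $\tlE^\eps_\theta\to u$ in distribution in $C([0,\infty);C(\RR))$ as $\eps\to0$. Moreover, for all $r\ge1$, $T<\infty$ and compact $K\subset\RR$,
\[
\lim_{\eps\to0}\Big\|\sup_{t\le T,\,x\in K}\big|\tlE^\eps_\theta(t,x)-G^\eps_t(x)\big|\Big\|_r=0 .
\]
In particular, $G^\eps$ converges to $u$ in distribution, uniformly on compact sets.
\end{theorem}

As in \cite{BBR}, the last assertion means that $G^\eps$ is locally uniformly close, in probability, to continuous fields that converge to $u$ in distribution. It is thus contained in the first two assertions.

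The initial law enters only through the following condition, modelled on that of \cite{BG}. Lemma~\ref{lem:poisson} verifies it for exponential gaps.

\begin{assumption}\label{ass}
There is $\alpha\in(0,1/4]$ with the following property. For every $r\ge2$ there are $C_0,c_0\in(0,\infty)$ such that, for all $\eps\in(0,1]$ and $x,z\in\RR$,
\begin{align}
\|G_0^\eps(x)\|_r&\le C_0e^{c_0|x|},\label{eq:init1}\\
\|G^\eps_0(x+z)-G_0^\eps(x)\|_r&\le C_0e^{c_0(|x|+|z|)}(|z|\vee\ell)^\alpha .\label{eq:init2}
\end{align}
In addition, as $\eps\to0$, the finite-dimensional distributions of $G_0^\eps$ converge to those of a strictly positive continuous random function $u_0$.
\end{assumption}

By Fatou's lemma $u_0$ also satisfies \eqref{eq:init1}, so it determines a solution $u$ of \eqref{eq:she}.

\begin{theorem}\label{thm:general}
Suppose Assumption~\ref{ass} holds. For all $r\ge1$, $T<\infty$ and compact $K\subset\RR$, there is $C<\infty$ such that
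\begin{equation}\label{eq:rate}
\Big\|\sup_{t\le T,\,x\in K}\big|P_\delta G^\eps_t(x)-G^\eps_t(x)\big|\Big\|_r\le C(\eps+\delta)^{\alpha/8},\qquad \eps,\delta\in(0,1].
\end{equation}
If $0<\delta_\eps\to0$ as $\eps\to0$, then $P_{\delta_\eps}G^\eps\to u$ in distribution in $C([0,\infty);C(\RR))$.
\end{theorem}

\begin{remark}
The flat configuration $\tilde X_i^\eps(0)=i$ gives $e^{-a}\le G_0^\eps\le1$. It therefore satisfies Assumption~\ref{ass} with $u_0\equiv1$. We have not optimized any exponent. The nearly optimal H\"older estimates of \cite[Lemma 7.10]{BBR} are not needed for Theorem~\ref{thm:main}, and we do not reprove them.
\end{remark}

From now on we work with the rescaled system and usually omit the superscript $\eps$.

\section{A preliminary estimate on particle trajectories}

In this section $\eps$ is fixed and the initial data are arbitrary. Put $J_i=qe^{ai}L_i$. Since $pe^a=q$, equation \eqref{eq:sde} becomes
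\begin{equation}\label{eq:mass}
e^{ai}\,dX_i=e^{ai}\,dB_i+dJ_{i-1}-dJ_i,
\end{equation}
and \eqref{eq:loc} says that $J_i(T)\to0$ as $i\to-\infty$. Thus, if particle $i$ is given mass $e^{ai}$, collisions inside a block of particles do not move its centre of mass.

The next lemma lets us integrate $G$ against Gaussian kernels. Its first assertion appears in \cite[Lemma 6.2]{BBR1} and \cite[Lemma A.1]{BBR}. We give a direct proof, in which a single greedy path takes the place of last-passage percolation.

\begin{lemma}\label{lem:growth}
Almost surely, for all $T<\infty$ and $\eta>0$,
\[
\lim_{n\to\infty}n^{-1/2}\min_{s\le T}X_n(s)=\infty
\qquad\text{and}\qquad
\sup_{s\le T,\,y\in\RR}e^{-\eta y^2}G_s(y)<\infty .
\]
\end{lemma}

\begin{proof}
For $n\ge1$ define
\[
m_n=\sum_{i=1}^ne^{ai},\qquad
V_n=\frac1{m_n}\sum_{i=1}^ne^{ai}X_i-J_0,\qquad
\bar B_n=\frac1{m_n}\sum_{i=1}^ne^{ai}B_i .
\]
Because the particles are ordered, $V_n\le V_{n+1}$ and $V_n\le X_n$. By \eqref{eq:mass},
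\[
d(V_n-\bar B_n)=(m_n^{-1}-1)\,dJ_0-m_n^{-1}dJ_n\le0 .
\]
Let $s<t$. Using $V_k\le V_{k+1}$ either at time $s$ or at time $t$, we get
\begin{equation}\label{eq:greedy}
V_k(t)\le V_{k+1}(s)+\min_{j\in\{k,k+1\}}\big(\bar B_j(t)-\bar B_j(s)\big).
\end{equation}
The two increments in the minimum are centred and jointly Gaussian, with variances at most $t-s$. Their difference has variance at least $(1-e^{-a})^2(t-s)$, since the coefficient of $B_{k+1}$ in $\bar B_{k+1}-\bar B_k$ is at least $1-e^{-a}$. As $\min(\xi,\xi')=\frac12(\xi+\xi'-|\xi-\xi'|)$, the minimum has mean at most $-(1-e^{-a})\sqrt{(t-s)/2\pi}$.

Fix $T,h>0$ and cut $[T,T+h]$ into $n$ equal intervals. Apply \eqref{eq:greedy} on these intervals in turn, with $k=n,n-1,\dots,1$, and let $S_n$ be the sum of the $n$ minima. With $R_n=2\max_{[0,T]}|\bar B_{n+1}|$, we obtain
\[
V_1(T+h)\le V_{n+1}(T)+S_n\le\min_{s\le T}X_{n+1}(s)+R_n+S_n .
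\]
The terms of $S_n$ are independent and have fourth moments $O(n^{-2})$. Hence $S_n-\EE S_n$ is bounded in $L^4$, and so is $R_n$. By Markov's inequality and the Borel--Cantelli lemma, both are $o(\sqrt n)$ almost surely. Since $\EE S_n\le-(1-e^{-a})\sqrt{hn/2\pi}$,
\[
\liminf_{n\to\infty}n^{-1/2}\min_{s\le T}X_{n+1}(s)\ge(1-e^{-a})\sqrt{h/2\pi}\quad\text{a.s.}
\]
Letting $T$ and $h$ range over the positive integers proves the first assertion. It follows that $\sup_{s\le T}N_s(y)<\infty$ for every $y$, and that this nondecreasing function of $y$ is $o(y^2)$ as $y\to+\infty$. This gives the second assertion.
\end{proof}

\section{Tightness and Convergence}

\subsection{Local time cancellation and a martingale problem for $G$}\label{ssec:mart}

Call a smooth function $\vp$ on $[0,T]\times\RR$ a \emph{test function} if $\vp$, $\partial_s\vp$, $\vp'$ and $\vp''$ are all $O(e^{-\eta y^2})$ for some $\eta>0$, uniformly in $s$. Write $D\vp=\partial_s\vp+\frac12\vp''$ and $\sigma_\eps^2=2A\tanh(a/2)$. Note that $\sigma_\eps\le\sigma$, and that $\sigma_\eps\to\sigma$ as $\eps\to0$.

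\begin{proposition}\label{prop:mart}
For every $T<\infty$ and every test function $\vp$, the process
\[
M_t(\vp)=\langle G_t,\vp_t\rangle-\langle G_0,\vp_0\rangle-\int_0^t\langle G_s,D\vp_s\rangle\,ds,\qquad t\le T,
\]
is a continuous local martingale, and
\begin{equation}\label{eq:bracket}
[M(\vp)]_t=\sigma_\eps^2\int_0^t\big\langle G_s^2,\ \vp_s\,(\vp_s-A^{-1}\vp_s')\big\rangle\,ds .
\end{equation}
\end{proposition}

\begin{proof}
We use the following standard fact twice. If continuous local martingales $M^n$, started at $0$, converge almost surely and uniformly on $[0,T]$ to $M$, then $M$ is a continuous local martingale and $[M^n]_t\to[M]_t$ in probability. (Stop $M^n$ when $|M|$ reaches $R$ or $|M^n|$ reaches $R+1$. The resulting bounded martingales converge in $L^2$.)

Let $H_s(y)=e^{aN_s(y)}$. Summing a geometric series gives $H_s(y)^m=(1-e^{-ma})\sum_ie^{mai}\one\{X_i(s)\le y\}$ for $m=1,2$. So, for continuous $f$ with compact support,
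\begin{equation}\label{eq:sbp}
\langle H_s^m,f\rangle=(1-e^{-ma})\sum_{i\in\ZZ}e^{mai}\int_{X_i(s)}^\infty f(y)\,dy .
\end{equation}

Suppose first that $\vp$ has compact support, and set
\[
\psi_s(y)=e^{-Ay-A^2s/2}\,\vp_s(y+As),\qquad\Psi_s(y)=\int_y^\infty\psi_s(z)\,dz .
\]
Differentiation shows that $D$ commutes with both of the maps $\vp\mapsto\psi$ and $\psi\mapsto\Psi$. Since $G_s(y+As)=e^{-Ay-A^2s/2}H_s(y)$, we have
\begin{equation}\label{eq:tilt}
\begin{gathered}
\langle G_s,\vp_s\rangle=\langle H_s,\psi_s\rangle,\qquad
\langle G_s,D\vp_s\rangle=\langle H_s,D\psi_s\rangle,\\
\langle G_s^2,\vp_s(A\vp_s-\vp_s')\rangle=-\langle H_s^2,\psi_s\psi_s'\rangle .
\end{gathered}
\end{equation}
Apply It\^o's formula to $e^{ai}\Psi_s(X_i(s))$, use \eqref{eq:mass}, and sum over $|i|\le n$. For $-n\le i<n$, the integrand against $dJ_i$ is $\psi_s(X_i)-\psi_s(X_{i+1})$, which vanishes $dJ_i$-almost everywhere. What remains is
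\begin{multline*}
\sum_{|i|\le n}e^{ai}\Big(\Psi_t(X_i(t))-\Psi_0(X_i(0))-\int_0^tD\Psi_s(X_i)\,ds\Big)\\
=-\sum_{|i|\le n}e^{ai}\int_0^t\psi_s(X_i)\,dB_i
-\int_0^t\psi_s(X_{-n})\,dJ_{-n-1}+\int_0^t\psi_s(X_n)\,dJ_n .
\end{multline*}
Let $n\to\infty$. The integral against $dJ_{-n-1}$ tends to zero uniformly in $t\le T$, by \eqref{eq:loc}. The functions $\psi$, $\Psi$ and $D\Psi$ are bounded and vanish for large positive $y$. So by Lemma~\ref{lem:growth}, the last integral is eventually zero and the left side converges uniformly in $t\le T$. By \eqref{eq:sbp} and \eqref{eq:tilt}, its limit is $M_t(\vp)/(1-e^{-a})$. Hence $M(\vp)$ is a continuous local martingale, and
\[
[M(\vp)]_t=(1-e^{-a})^2\int_0^t\sum_ie^{2ai}\psi_s(X_i)^2\,ds
=-2\tanh(a/2)\int_0^t\langle H_s^2,\psi_s\psi_s'\rangle\,ds .
\]
The second equality is \eqref{eq:sbp} with $m=2$ and $f=-(\psi_s^2)'$. By \eqref{eq:tilt}, this is \eqref{eq:bracket}.

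For a general test function, apply the result to $\vp_s(y)\chi(y/n)$, where $\chi\in C_c^\infty(\RR)$ equals $1$ near $0$. By Lemma~\ref{lem:growth}, the corresponding local martingales and the right sides of \eqref{eq:bracket} converge to those for $\vp$, almost surely and uniformly on $[0,T]$.
\end{proof}

Fix a smooth probability density $\rho$ supported in $[0,1]$, and let $\rho_\ell=\ell^{-1}\rho(\cdot/\ell)$. Define
\[
U_t(x)=\int_0^\ell G_t(x+y)\rho_\ell(y)\,dy,\qquad k_\tau=P_\tau\rho_\ell\quad(\tau\ge0).
\]
The field $G$ is jointly continuous at $(t,y)$ unless $y-At$ is one of the countably many points $X_i(t)$. By Lemma~\ref{lem:growth} and dominated convergence, $U$ and $P_\delta G$, $\delta>0$, are therefore continuous fields. Since $N_t$ is nondecreasing,
\begin{equation}\label{eq:mono}
G_t(x)\le e^{A(y-x)}G_t(y)\qquad\text{whenever }x\le y .
\end{equation}
Average this over the points just to the left of $x$, and over those just to the right. As $A\ell=a$, we get
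\begin{equation}\label{eq:squeeze}
e^{-a}\,U_t(x-\ell)\le G_t(x)\le e^a\,U_t(x).
\end{equation}
Finally, for fixed $(t,x)$, the function $\vp_s=k_{t-s}(\cdot-x)$ is a test function on $[0,t]\times\RR$. It satisfies $D\vp=0$ and $\langle G_s,\vp_s\rangle=P_{t-s}U_s(x)$. Thus
\begin{equation}\label{eq:mild}
P_{t-s}U_s(x)=P_tU_0(x)+M_s(\vp),\qquad0\le s\le t .
\end{equation}

\subsection{Moment bounds for $G$}\label{ssec:mom}

Assumption~\ref{ass} is in force until the end of the proof of Theorem~\ref{thm:general}. Fix $T>0$ and $r>8/\alpha$; it is enough to treat such $r$. Put $c=c_0+1$. The letter $C$ denotes constants that may depend on $\sigma,\alpha,r,T,C_0,c_0$ and $\rho$, but never on $\eps$. For $f\in C^1(\RR)$, write
\[
\|f\|_*=\big\|e^{c|\cdot|}f\big\|_{L^2(\RR)},\qquad\clN(f)=\|f\|_*\,\|f-A^{-1}f'\|_* .
\]
All of our martingale estimates come from the next lemma.

\begin{lemma}\label{lem:bdg}
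\textup{(i)} Let $\zeta$ be a stopping time and $\lambda,F\in[0,\infty)$. Suppose that $\|G_s(y)\one_{\{s<\zeta\}}\|_r\le Fe^{\lambda s+c|y|}$ for all $s\le T$ and $y\in\RR$. If $0\le h\le t\le T$ and $\vp_s=f_{t-s}(\cdot-x)$ is a test function on $[0,t]\times\RR$, then
\[
\big\|M_{t\wedge\zeta}(\vp)-M_{(t-h)\wedge\zeta}(\vp)\big\|_r
\le CFe^{\lambda t+c|x|}\Big(\int_0^he^{-2\lambda\tau}\clN(f_\tau)\,d\tau\Big)^{1/2}.
\]
\textup{(ii)} For $0<\tau\le T$ and $|z|\le1$,
\[
\clN(k_\tau)\le C\tau^{-3/4},\qquad
\clN\big(k_\tau(\cdot-z)-k_\tau\big)\le C\min\{\tau^{-3/4},|z|\tau^{-5/4}\}.
\]
\end{lemma}

\begin{proof}
(i) Use the Burkholder--Davis--Gundy inequality, \eqref{eq:bracket}, and Minkowski's inequality in $L^{r/2}$. The square of the left side is then at most
\[
C\int_{t-h}^t\int_\RR\|G_s(y)\one_{\{s<\zeta\}}\|_r^2\,|\vp_s(y)|\,|\vp_s(y)-A^{-1}\vp_s'(y)|\,dy\,ds .
\]
Insert the hypothesis, use $|y|\le|x|+|y-x|$, and apply the Cauchy--Schwarz inequality in $y$.

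(ii) Translation by $z$ increases $\|\cdot\|_*$ by a factor of at most $e^{c|z|}$. Hence convolution with $p_\tau$ or with $\rho_\ell$ increases it by a factor of at most $C$. For $j=0,1$, scaling gives
\[
\|k_\tau^{(j)}\|_*\le C\min\big\{\|p_\tau^{(j)}\|_*,\|\rho_\ell^{(j)}\|_*\big\}\le C(\tau\vee\eps)^{-1/4-j/2}.
\]
In particular, $A^{-1}\|k_\tau'\|_*\le C\eps^{1/4}(\tau\vee\eps)^{-3/4}\le C\tau^{-1/2}$. So both $f=k_\tau$ and $f=k_\tau(\cdot-z)-k_\tau$ satisfy $\|f\|_*\le C\tau^{-1/4}$ and $\|f-A^{-1}f'\|_*\le C\tau^{-1/2}$. The latter function also satisfies $\|f\|_*\le C|z|\,\|k_\tau'\|_*\le C|z|\tau^{-3/4}$.
\end{proof}

\begin{lemma}\label{lem:mom}
For all $t\le T$ and $x\in\RR$, we have $\|G_t(x)\|_r+\|U_t(x)\|_r\le Ce^{c|x|}$.
\end{lemma}

\begin{proof}
We first localize, so that the quantity to be estimated is finite. For $j\in\ZZ$ and $s\le T$, let
\[
Z^j_s=P_{T+1-s}U_s(j)=\langle G_s,k_{T+1-s}(\cdot-j)\rangle .
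\]
By \eqref{eq:mild} and \eqref{eq:init1}, $Z^j$ is a nonnegative local martingale with $\EE Z_0^j\le Ce^{(c-1)|j|}$. It is therefore a supermartingale. For $R\ge1$, let
\[
\zeta=\inf\{s\le T:Z_s^j>Re^{c|j|}\text{ for some }j\},\qquad\inf\emptyset=\infty .
\]
The maximal inequality gives $\PP(\zeta\le T)\le CR^{-1}\sum_je^{-|j|}\le C/R$. On $[0,1]$ we have $k_{T+1-s}\ge1/C$. So \eqref{eq:mono} gives $G_s(x)\le Ce^{2A}Z^j_s$ for $x\in[j-1,j]$. Consequently, for every $\lambda>0$,
\[
F:=\sup_{t\le T,\,x\in\RR}e^{-\lambda t-c|x|}\,\|G_t(x)\one_{\{t<\zeta\}}\|_r<\infty .
\]

By \eqref{eq:squeeze} and \eqref{eq:mild}, with $\vp_s=k_{t-s}(\cdot-x)$,
\[
G_t(x)\one_{\{t<\zeta\}}\le e^\sigma\big(P_tU_0(x)+|M_{t\wedge\zeta}(\vp)|\big).
\]
By \eqref{eq:init1}, $\|P_tU_0(x)\|_r\le Ce^{c|x|}$. Lemma~\ref{lem:bdg} therefore yields
\[
F\le C+CF\Big(\int_0^\infty e^{-2\lambda\tau}\tau^{-3/4}\,d\tau\Big)^{1/2}\le C+C\lambda^{-1/8}F,
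\]
where $C$ does not depend on $\lambda$, $R$ or $\eps$. Choose $\lambda$ with $C\lambda^{-1/8}\le1/2$, so that $F\le2C$. Letting $R\to\infty$ proves the bound for $G$. Averaging gives the bound for $U$.
\end{proof}

\subsection{Continuity estimates and tightness of $\{U^\eps\}$}\label{ssec:tight}

We may now apply Lemma~\ref{lem:bdg}(i) with $\zeta=\infty$, $\lambda=0$ and $F=C$.

\begin{lemma}\label{lem:cont}
For all $x,z\in\RR$ and $0\le h\le t\le T$,
\begin{align}
\|U_t(x+z)-U_t(x)\|_r&\le Ce^{c(|x|+|z|)}|z|^\alpha,\label{eq:space}\\
\|U_t(x)-U_{t-h}(x)\|_r&\le Ce^{c|x|}h^{\alpha/2}.\label{eq:time}
\end{align}
\end{lemma}

\begin{proof}
In proving \eqref{eq:space} we may assume $|z|\le1$, by Lemma~\ref{lem:mom}. Take first $t=0$. If $|z|\ge\ell$, the bound follows by averaging \eqref{eq:init2}. If $|z|<\ell$, write
\[
U_0(x+z)-U_0(x)=\int_{|y|\le2\ell}\big(G_0(x+y)-G_0(x)\big)\big(\rho_\ell(y-z)-\rho_\ell(y)\big)\,dy .
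\]
By \eqref{eq:init2}, this has $L^r$ norm at most $Ce^{c|x|}\ell^\alpha|z|/\ell\le Ce^{c|x|}|z|^\alpha$.

For $t>0$, \eqref{eq:mild} gives
\[
U_t(x+z)-U_t(x)=P_t\big(U_0(\cdot+z)-U_0\big)(x)+M_t(\vp),
\]
where $\vp_s=f_{t-s}(\cdot-x)$ and $f_\tau=k_\tau(\cdot-z)-k_\tau$. By the case $t=0$, the first term has norm at most $Ce^{c|x|}|z|^\alpha$. By Lemma~\ref{lem:bdg}, the second has norm at most $Ce^{c|x|}|z|^{1/4}$, because
\[
\int_0^\infty\min\{\tau^{-3/4},|z|\tau^{-5/4}\}\,d\tau=8|z|^{1/2}.
\]
As $\alpha\le1/4$, this proves \eqref{eq:space}.

For \eqref{eq:time}, let $h>0$ and $\vp_s=k_{t-s}(\cdot-x)$. Using \eqref{eq:mild} at $s=t$ and at $s=t-h$, we get
\[
U_t(x)-U_{t-h}(x)=\big(M_t(\vp)-M_{t-h}(\vp)\big)+\int_\RR p_h(z)\big(U_{t-h}(x+z)-U_{t-h}(x)\big)\,dz .
\]
By Lemma~\ref{lem:bdg}, the first term has norm at most $Ce^{c|x|}h^{1/8}$. By \eqref{eq:space}, the second has norm at most $Ce^{c|x|}h^{\alpha/2}$.
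\end{proof}

Put $\beta=\alpha/4$. Let $\Gamma_b$ be the $C^\beta$ norm of $U$ on $[0,T]\times[-b,b]$, that is, its supremum plus its $\beta$-H\"older seminorm.

\begin{corollary}\label{cor:tight}
For all $b\ge1$, we have $\|\Gamma_b\|_r\le Ce^{cb}$. The family $\{U^\eps\}$ is tight in $C([0,\infty)\times\RR)$.
\end{corollary}

\begin{proof}
We use Kolmogorov's criterion in its moment form; see \cite[Theorem I.2.1]{RY} and its proof. Suppose that a continuous field $Y$ on a fixed planar rectangle satisfies $\|Y(\xi)\|_r\le\kappa$ and $\|Y(\xi)-Y(\xi')\|_r\le\kappa|\xi-\xi'|^\gamma$. If $0<\beta<\gamma-2/r$, then the $C^\beta$ norm of $Y$ has $L^r$ norm at most a constant times $\kappa$.

Since $r>8/\alpha$, Lemmas~\ref{lem:mom} and~\ref{lem:cont} allow us to apply this on $[0,T]\times[j,j+1]$, with $\gamma=\alpha/2$ and $\kappa=Ce^{c|j|}$. Summing over $|j|\le b+1$ gives the bound. As $T$ is arbitrary, tightness follows from the Arzel\`a--Ascoli theorem.
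\end{proof}

\subsection{Uniform closeness of $G$ and its mollifications}\label{ssec:close}

The next estimate follows from \eqref{eq:squeeze} and Corollary~\ref{cor:tight} alone. The case $\delta=0$ concerns $G$ itself.

\begin{proposition}\label{prop:close}
For all $b\ge1$, $\eps\in(0,1]$ and $\delta\in[0,1]$,
\[
\Big\|\sup_{t\le T,\,|x|\le b}\big|P_\delta G_t(x)-U_t(x)\big|\Big\|_r\le Ce^{cb}(\eps+\delta)^{\beta/2}.
\]
\end{proposition}

\begin{proof}
Let $t\le T$ and $|x|\le b$. By \eqref{eq:squeeze},
\[
|G_t(x)-U_t(x)|\le(e^a-1)\,U_t(x)+|U_t(x)-U_t(x-\ell)|\le C\ell^\beta\,\Gamma_{b+1},
\]
where we used $a=\sigma\ell^{1/2}\le\sigma\ell^\beta$. With Corollary~\ref{cor:tight}, this settles the case $\delta=0$. Applying the same bound at $x+z$, and using the H\"older continuity of $U$, gives
\[
\sup_{t\le T,\,|x|\le b}|G_t(x+z)-U_t(x)|\le C(\ell^\beta+|z|^\beta)\,\Gamma_{b+1+|z|},\qquad z\in\RR .
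\]
For $\delta>0$, integrate against $p_\delta(z)\,dz$ and take $L^r$ norms. By Corollary~\ref{cor:tight}, the result is at most
\[
Ce^{cb}\int_\RR(\ell^\beta+|z|^\beta)\,e^{c|z|}p_\delta(z)\,dz\le Ce^{cb}\big(\eps^{\beta/2}+\delta^{\beta/2}\big).\qedhere
\]
\end{proof}

\subsection{Characterization and Convergence}\label{ssec:conv}

For $\vp\in C_c^\infty(\RR)$ and a locally bounded field $w$, define
\[
\clM_t(w)=\langle w_t,\vp\rangle-\langle w_0,\vp\rangle-\frac12\int_0^t\langle w_s,\vp''\rangle\,ds,\qquad
\Lambda_t(w)=\clM_t(w)^2-\sigma^2\int_0^t\langle w_s^2,\vp^2\rangle\,ds .
\]
By \cite[Proposition 4.11]{BG}, a continuous random field $w$ has the law of $u$ if the following conditions hold.
\begin{itemize}
\item[(a)] $w_0$ has the law of $u_0$.
\item[(b)] For every $T$ there is $c'$ such that $\sup_{t\le T,\,x\in\RR}e^{-c'|x|}\,\EE\,w_t(x)^2<\infty$.
\item[(c)] For every $\vp\in C_c^\infty(\RR)$, both $\clM(w)$ and $\Lambda(w)$ are local martingales in the filtration generated by $w$.
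\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The bound \eqref{eq:rate} follows from Proposition~\ref{prop:close}, applied with $\delta$ and with $0$. By the same proposition, it remains to show that $U^\eps\to u$ in distribution. By Corollary~\ref{cor:tight}, it is enough to check (a)--(c) for an arbitrary subsequential limit $w$ of $U^\eps$. Condition (a) follows from Assumption~\ref{ass} and Proposition~\ref{prop:close}. Condition (b) follows from Lemma~\ref{lem:mom} and Fatou's lemma.

For (c), fix $\vp\in C_c^\infty(\RR)$ and let $M=M(\vp)=\clM(G^\eps)$. By \eqref{eq:bracket} and Lemma~\ref{lem:mom}, $\EE[M]_t<\infty$ for all $t$. So $M$ and $M^2-[M]$ are martingales. Moreover,
\[
\Lambda_t(G^\eps)-\big(M_t^2-[M]_t\big)
=\int_0^t\big\langle(G_s^\eps)^2,\ (\sigma_\eps^2-\sigma^2)\vp^2-\sigma_\eps^2A^{-1}\vp\vp'\big\rangle\,ds,
\]
and this tends to $0$ in $L^1$ by Lemma~\ref{lem:mom}.

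Let $\Phi$ be either $\clM$ or $\Lambda$. The fourth moment bounds from Lemma~\ref{lem:mom} and Proposition~\ref{prop:close} show that $\Phi_t(U^\eps)$ is bounded in $L^2$, and that $\Phi_t(U^\eps)-\Phi_t(G^\eps)\to0$ in $L^1$. Now let $s<t$, and let $\Xi$ be a bounded continuous function of the restriction of a field to $[0,s]\times\RR$. Since $U^\eps$ is adapted, we conclude that
\[
\EE\big[\big(\Phi_t(U^\eps)-\Phi_s(U^\eps)\big)\,\Xi(U^\eps)\big]\to0 .
\]
The integrand is a fixed continuous function of $U^\eps$, and it is bounded in $L^2$. Hence $\EE[(\Phi_t(w)-\Phi_s(w))\,\Xi(w)]=0$, which proves (c).
\end{proof}

It remains to treat the initial data of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:poisson}
The initial law in Theorem~\ref{thm:main} satisfies Assumption~\ref{ass} with $\alpha=1/4$ and $u_0=e^{\sigma B}$.
\end{lemma}

\begin{proof}
The points $\tilde X_i^\eps(0)$, $i\ne0$, are the jumps of a two-sided rate one Poisson process $\Pi$ with $\Pi(0)=0$. Since $N_0(x)=\Pi(x/\ell)-\one_{\{x<0\}}$,
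\[
\log G_0(x)=Q(x)-a\one_{\{x<0\}},\qquad Q(x)=a\big(\Pi(x/\ell)-x/\ell\big).
\]
As $a^2/\ell=\sigma^2$, the central limit theorem gives $Q\to\sigma B$ in finite-dimensional distributions. The Poisson moment generating function and the inequality $e^y-1-y\le\frac12y^2e^{|y|}$ give
\begin{equation}\label{eq:mgf}
\EE\,e^{\lambda(Q(x+z)-Q(x))}\le\exp\big\{\tfrac12\sigma^2\lambda^2e^{|\lambda|a}|z|\big\},\qquad\lambda,x,z\in\RR .
\end{equation}
Taking $\lambda=r$ proves \eqref{eq:init1}, and hence also \eqref{eq:init2} for $|z|>1$.

For $|z|\le1$, let $d=(|z|\vee\ell)^{1/2}\le1$ and $\Delta=\log G_0(x+z)-\log G_0(x)$. We have $a\le\sigma d$ and $|z|\le d^2$. So \eqref{eq:mgf} with $\lambda=\pm2r/d$ gives $\|e^{|\Delta|/d}\|_{2r}\le C$, with $C$ depending only on $r$ and $\sigma$. By convexity, $|e^\Delta-1|\le e^{|\Delta|}-1\le d\,e^{|\Delta|/d}$. Therefore
\[
\|G_0(x+z)-G_0(x)\|_r\le\|G_0(x)\|_{2r}\,\|e^\Delta-1\|_{2r}\le Cd\,\|G_0(x)\|_{2r}.
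\]
Together with \eqref{eq:init1} for the exponent $2r$, this proves \eqref{eq:init2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:poisson}, Theorem~\ref{thm:general} applies. Take $\delta=\delta_\eps=\eps^{1/(2\theta)}$.
\end{proof}

\end{document}
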